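# GAUSSIAN FLUCTUATIONS OF THE DROPLET AND OF THE INTERFACE IN THE LONG RANGE ONE-DIMENSIONAL ISING MODEL AT ALL SUBCRITICAL TEMPERATURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising ferromagnet on $[-L,L]$ with couplings $n^{-2+\alpha}$, for every $0<\alpha<1$ and every $\beta>\beta_c$. With plus boundary conditions and a prescribed total magnetization, the minus phase occupies an interval. We prove that the centre of this interval has Gaussian fluctuations of order $L^{1-\alpha/2}$, and we compute their variance exactly in terms of the spontaneous magnetization $m_\beta$. We do the same for the interface created by opposite boundary conditions, whose limiting variance is $1/(4\beta m_\beta(1-m_\beta))$. The proof uses no expansion. The Gaussian law is identified by exchanging pieces of two independent copies of the system, one of which has been translated.

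*Key words:* long range Ising model, phase separation, canonical ensemble, interface fluctuations, central limit theorem.

## 1 Introduction and main results

The Ising chain with couplings $n^{-2+\alpha}$ orders at low temperature for $0<\alpha<1$, by Dyson [Dy], and for $\alpha=0$, by Fröhlich & Spencer [FS]. Its geometry has been studied mainly through the contours of Cassandro, Ferrari, Merola & Presutti [CFMP].

Two papers describe how the phases coexist in a finite volume. Cassandro, Merola, Picco & Rozikov [CMPR] imposed opposite boundary conditions and found Gaussian fluctuations for the point separating the phases. Cassandro, Merola & Picco [CMP] imposed plus boundary conditions, constrained the magnetization, and showed that the minus phase forms one interval. They left the fluctuations of this interval for future work. Both papers use a cluster expansion, and assume a very low temperature, a large nearest neighbour coupling and $\alpha<\log 3/\log 2-1$. Bissacot & Corsini [BC] have since obtained a low temperature expansion without the last two assumptions.

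To my knowledge, the law of the position of the droplet has not been found at any temperature, and that of the interface has not been found outside the range of the expansion. For the planar nearest neighbour model, the corresponding passage from low temperature [DKS] to the whole ordered phase is due to Ioffe & Schonmann [IS] and Greenberg & Ioffe [GI]. It relies on planar duality, which is not available here.

Let $\Lambda=[-L,L]\cap\mathbb Z$. We consider the Boltzmann weight $e^{-\beta H}$ with

$$H(\sigma)=-\sum_{x<y}J(y-x)\sigma_x\sigma_y,\qquad J(1)\ge1,\quad J(n)=n^{-2+\alpha}\ \ (n\ge2). \tag{1.1}$$

The inverse temperature of [CMP] is $2\beta$. Throughout, $0<\alpha<1$ and $\beta>\beta_c$ are fixed, and $m=m_\beta\in(0,1)$ is the spontaneous magnetization. The results are the following.

**1** Take plus boundary conditions and fix the magnetization per site at $\bar m\in(-m,m)$. Put $\rho=\frac12(1-\bar m/m)$. The centre of the minus droplet is asymptotically normal, with mean zero and variance

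$$\frac{L^{2-\alpha}}{4\beta m(1-m)\,\big[(1-\rho)^{\alpha-2}-(1+\rho)^{\alpha-2}\big]}.$$

**2** Take minus boundary conditions on the left and plus on the right. The interface is asymptotically normal, with mean zero and variance $L^{2-\alpha}/(4\beta m(1-m))$.

At zero temperature all positions have the same energy. At positive temperature the frozen spins outside $\Lambda$ are more magnetized than the phase inside, and the excess $1-m$ repels the walls.

A large deviation principle gives the resulting free energy up to an error $o(L^\alpha)$. A central limit theorem needs its increments up to $o(1)$. To reach this precision, take two independent configurations, translate the second by $k$, and exchange them on an interval containing the walls. The energy change is a quadratic form in the *difference* of the two configurations. All bulk and wall free energies cancel. We show that what remains is the interaction of a few point charges, together with local terms that a suitable random choice of the interval compensates. This gives a functional equation whose only solution is Gaussian.

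Several ingredients are borrowed. Exchanging spins between two copies goes back to Lebowitz [Le], and Sheffield [Sh] used it for random surfaces. Comparison with a translate is used in [BLP]. The coarse graining follows Pisztora [Pi], with renormalization and sprinkling as in long range percolation [NS, Be]. Lemma 3.6 is a block contraction argument in the spirit of Martinelli & Olivieri [MO]. The auxiliary measure (2.1) is a Gaussian ensemble [CH].

The case $\alpha=0$ is not treated.

Section 2 states the theorems and deduces them from two propositions. Section 3 contains the estimates on typical configurations. The propositions are proved in Sections 4 and 5. The coarse graining is in the appendix.

## 2 Definitions and main result

Put
$$s=1-\alpha,\qquad k_0=L^{1-\alpha/2}=L^{(1+s)/2}.$$
Intervals are intervals of $\mathbb Z$ unless stated otherwise. We write $M_A=\sum_{x\in A}\sigma_x$ and $M=M_\Lambda$. A configuration is extended to $\mathbb Z$ by its boundary condition.

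**Definition 2.1.** We consider two settings.

* **(D)** The measure $\mu_\Lambda$ has plus boundary conditions, and $a=a_L$ are odd integers with $a_L/|\Lambda|\to\bar m\in(-m,m)$. We put $N=2$ and $(z_0,\dots,z_3)=(-1,-\rho,\rho,1)$. We let $(X_1,X_2]$ minimize $M_A$ among the intervals $A\subset\Lambda$.
* **(I)** The measure $\mu_\Lambda$ has minus boundary conditions on the left and plus on the right. We put $N=1$ and $(z_0,z_1,z_2)=(-1,0,1)$. We let $X_1$ minimize $M_{[-L,x]}$ over $x\in\Lambda$.

Ties are broken by any fixed rule. We set $X_0=-L$, $X_{N+1}=L$ and $Y=(X_1+X_N)/2$.

Let $u_*$ be the step function on $\mathbb R$ with jumps at the $z_i$, and with successive values $1,m,-m,m,1$ in (D) and $-1,-m,m,1$ in (I). Its jump at $z_i$ is $\gamma_i=u_*(z_i+)-u_*(z_i-)$.

**Definition 2.2.** A configuration is *$(\eta,t,P)$-sharp* if:

* $|X_i-z_iL|\le\eta L$ for all $i$;
* every interval $A\subset\Lambda$ of length $t$ that lies between $X_i$ and $X_{i+1}$, at distance at least $P$ from $X_1,\dots,X_N$, has $M_A/t$ within $\eta$ of the value of $u_*$ on $(z_i,z_{i+1})$.

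**Convention.** The letters $t$ and $P$ denote powers of $\log L$, and $P$ may increase from line to line. A statement holds *with overwhelming probability* (w.o.p.) if, for every $D$, these powers can be chosen so that it fails with probability at most $\exp(-(\log L)^D)$ for large $L$. "Sharp" means $(\eta_L,t,P)$-sharp for a deterministic sequence $\eta_L\to0$.

**Theorem 2.3.** *Let $0<\alpha<1$ and $\beta>\beta_c$. In setting (D), under $\mu_\Lambda[\,\cdot\mid M=a_L]$, the configuration is sharp w.o.p., and $Y/k_0$ converges in law to $\mathcal N(0,v)$, where*
$$\frac1v=4\beta m(1-m)\big[(1-\rho)^{\alpha-2}-(1+\rho)^{\alpha-2}\big].$$

**Theorem 2.4.** *Let $0<\alpha<1$ and $\beta>\beta_c$. In setting (I), under $\mu_\Lambda$, the configuration is sharp w.o.p., and $Y/k_0$ converges in law to $\mathcal N(0,v)$, where*
$$\frac1v=4\beta m(1-m).$$
*Moreover $M/k_0$ converges in law to $\mathcal N\big(0,\,m/(\beta(1-m))\big)$.*

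**Remark.** The sequence $a_L$ is arbitrary. Hence Theorem 2.3 also holds under the conditioning $|M/|\Lambda|-\bar m|\le\epsilon_L$ with $\epsilon_L\to0$, which is the one used in [CMP].

We work with the measure

$$\nu(\sigma)\propto\mu_\Lambda(\sigma)\,e^{-\kappa(M-b_L)^2/2},\qquad \kappa=KL^{-1-s}. \tag{2.1}$$

In (I) we take $K=0$. In (D) the constant $K$ and the number $b_L=O(L)$ are chosen in Lemma 3.2. Conditioning $\nu$ or $\mu_\Lambda$ on the value of $M$ gives the same measure. We fix three more scales:

$$\zeta=\alpha s/10,\qquad r=L^{1-\zeta},\qquad w=L^{1/2-\zeta/4},\qquad \ell=\lfloor L^{s^2/8}\rfloor. \tag{2.2}$$

**Proposition 2.5.** *In setting (D):*

*(a) There is $C$ such that $\nu[M=a]\ge\exp(-(\log L)^C)$.*

*(b) Uniformly in even $j$ with $|j|\le2w$, we have $\nu[M=a+j]=(1+o(1))\,\nu[M=a]$. The measures $\nu[\,\cdot\mid M=a]$ and $\nu[\,\cdot\mid M=a+j]$ can be coupled so that, with probability $1-o(1)$, the two configurations differ at no more than $w$ sites.*

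Let $\mathbb P=\nu\otimes\nu$ be the law of $(\sigma,\sigma')$. Primes refer to the second copy. Put $G=1$ in (I), and in (D) put
$$G=\Big(1-\frac{|M-a|}{w}\Big)_+\Big(1-\frac{|M'-a|}{w}\Big)_+ .$$
Let $\mathbb Q=G\,\mathbb P/\mathbb P[G]$ and $Z=(Y-Y')/k_0$.

**Proposition 2.6.** *In both settings $Z$ is tight under $\mathbb Q$. Every limit law $\pi$ satisfies*
$$\int f(z)\,\pi(dz)=\int f(2\tau-z)\,e^{\tau(z-\tau)/v}\,\pi(dz) \tag{2.3}$$
*for all $\tau\ge0$ and all continuous $f$ of compact support.*

**Proof of the theorems.** By (2.3), the measure $e^{z^2/4v}\pi(dz)$ is invariant under reflection about every $\tau\ge0$. It is therefore translation invariant, and $\pi=\mathcal N(0,2v)$.

By Lemma 3.5 below, configurations are sharp w.o.p. under $\nu$. By Proposition 2.5, the same is true under $\mathbb Q$ and under the conditioned measures.

Under $\mathbb Q$ the variables $Y$ and $Y'$ are independent and have the same law. This law is symmetric up to an error $P$, by reflection of $\Lambda$, combined with a spin flip in (I). Thus $Y/k_0$ is tight. The characteristic function $\varphi$ of any limit is real and satisfies $\varphi(\xi)^2=e^{-v\xi^2}$. By continuity, $\varphi(\xi)=e^{-v\xi^2/2}$.

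In (I) this is the assertion on $Y$. Formula (4.3) with $k=0$ gives $(M-M')/k_0=-2mZ+o(1)$ in probability, and the same argument then applies to $M$.

In (D) each marginal of $\mathbb Q$ is a mixture of the measures $\nu[\,\cdot\mid M=a+j]$ with $|j|\le w$. If two sharp configurations differ at no more than $w$ sites, their walls differ by $O(w+P)=o(k_0)$. Proposition 2.5(b) now gives the result. ∎

## 3 Preparatory lemmata

For an interval $B$, let $\mu_B^h$ be the Ising measure with free boundary conditions and the additional weight $\exp\sum_xh_x\sigma_x$. We write $\langle\cdot\rangle_B^h$ for its expectation, and
$$U_B(h)=\langle M_B\rangle_B^h,\qquad d_B(x)=\operatorname{dist}(x,B^c),\qquad h^B_x=\beta\sum_{y\notin B}J(|x-y|)\sigma_y .$$
Always $|h^B|\le Cd_B^{-s}$. The infinite volume plus state is $\mu^+$. Statements about the plus phase are also used for the minus phase.

We use the FKG, GKS and GHS inequalities [El]. By GHS, covariances decrease when nonnegative fields increase. So, if $h\ge h_0$ for a constant $h_0>0$,

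$$\sum_y\langle\sigma_x;\sigma_y\rangle_B^h\le\frac2{h_0}\Big(\langle\sigma_x\rangle_B^{h_0}-\langle\sigma_x\rangle_B^{h_0/2}\Big)\le\frac2{h_0}. \tag{3.1}$$

### 3.1 Sharpness

The first two lemmata are proved in the appendix.

**Lemma 3.1.** *Let $c|B|^{-s}\le h\le Cd_B^{-s}$, $\eta>0$ and $1\le n\le m|B|/10$. The $\mu_B^h$-probability that some interval $A\subset B$ of length $n$ has $|M_A/n-m|>\eta$ is at most $C'|B|e^{-c'n^\alpha}$. The constants do not depend on $B$, $h$ or $n$.*

Let $\mathcal X$ be the unit ball of $L^\infty(\mathbb R)$ with the weak-∗ topology. It is compact and metrizable. Define the profile $\sigma^{x,n}\in\mathcal X$ by $\sigma^{x,n}(y)=\sigma_{x+\lceil ny\rceil}$.

Let $\mathcal D$ be the set of $u\in\mathcal X$ equal to $m\operatorname{sign}(\cdot)$ outside $(-1,1)$. Let $\mathcal S=\{m\operatorname{sign}(\cdot-c):|c|\le1\}$.

**Lemma 3.2.** *(a) In (D) one can choose $K>\beta(2\rho)^{-1-s}$ and $b_L=O(L)$ so that $\nu[M\le a]=1/2$ and (b) holds.*

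*(b) In both settings, $\nu[\sigma^{0,L}\notin\mathcal U]\le e^{-cL^\alpha}$ for every neighbourhood $\mathcal U$ of $u_*$, some $c=c(\mathcal U)>0$ and all large $L$.*

*(c) For every neighbourhood $\mathcal U$ of $\mathcal S$ there are a neighbourhood $\mathcal V$ of $\mathcal D$ and $c>0$ such that $\nu[\sigma^{x,n}\in\mathcal V\setminus\mathcal U]\le e^{-cn^\alpha}$, whenever $1/c\le n\le cL$ and $[x-n,x+n]\subset\Lambda$.*

Given an interval $V$, call $x$ a *left cut* if $M_{(x',x]}\ge\frac m4(x-x')$ for all $(x',x]\subset V$. Call $y$ a *right cut* if $M_{(y,y']}\ge\frac m4(y'-y)$ for all $(y,y']\subset V$. Since $J$ is nonincreasing, summation by parts shows that for a left cut $x$ and any $y>x$,

$$\sum_{u\in V,\,u\le x}J(y-u)\sigma_u\ge\frac m4\sum_{u\in V,\,u\le x}J(y-u). \tag{3.2}$$

**Lemma 3.3.** *(a) Suppose that $M_A\ge\frac m2|A|-T$ for all intervals $A\subset V$. Then every $z\in V$ has a left cut in $[z-4T/m,z]$ and a right cut in $[z,z+4T/m]$.*

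*(b) There are $K_0,c_0>0$ with the following property. If $x$ is a left cut, $y>x$ is a right cut, and $V$ contains the $K_0|B|$-neighbourhood of $B=(x,y]$, then $h^B\ge c_0d_B^{-s}$.*

**Proof.** For (a), take the point $x\le z$ that maximizes $\sum_{u\in V,u\le x}(\sigma_u-m/4)$, and argue symmetrically on the right. For (b), the spins in $V$ contribute at least $cd_B^{-s}$ by (3.2). The others contribute at most $C(K_0|B|)^{-s}$ in absolute value. ∎

Fix a small $\delta_0>0$. Call $B\subset\Lambda$ *favourable* if $|B|\le\delta_0L$ and $h^B\ge c_0d_B^{-s}$. This depends only on the spins outside $B$. Given these spins, let $\lambda_B$ be the unique solution of

$$\lambda_B=-\kappa\big(U_B(h^B+\lambda_B)+M_{\Lambda\setminus B}-b_L\big). \tag{3.3}$$

We have $|\lambda_B|\le CL^{-s}$. We choose $\delta_0$ so that $h^B+\lambda_B\ge\frac12c_0d_B^{-s}$ for every favourable $B$.

**Lemma 3.4.** *If $B$ is favourable, the conditional law of its spins under $\nu$ is at most $C\mu_B^{h^B+\lambda_B}$.*

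**Proof.** Put $S=M_B-U_B(h^B+\lambda_B)$. By (3.3), the density is $e^{-\kappa S^2/2}/\langle e^{-\kappa S^2/2}\rangle$. By Jensen's inequality it is at most $e^{\kappa\langle S^2\rangle/2}$. By (3.1), $\langle S^2\rangle\le C|B|^{1+s}$. ∎

**Lemma 3.5.** *Under $\nu$, the configuration is sharp w.o.p.*

**Proof.** Fix a small $\eta>0$. Call an interval of length $t$ a *plus window* if its average spin is within $\eta$ of $m$, and define minus windows likewise. By Lemmata 3.1 and 3.4, w.o.p. all windows inside all favourable intervals of length at least $10t/m$ are plus.

Together with Lemma 3.3 this gives a $\delta>0$, independent of $\eta$, for which the following holds w.o.p.

> (∗) If $P\le n\le L$ and $M_A\ge m|A|-\delta n$ for all intervals $A\subset[x-n,x+n]$, then the window $(x,x+t]$ is plus, provided it lies in $\Lambda$.

Indeed, the window then lies in a favourable interval whose length is a small multiple of $n$. Near an end of $\Lambda$, that end serves as a cut.

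By Lemma 3.2(b) and (∗), all windows have the sign prescribed by $u_*$, except within distance $o(L)$ of $z_1L,\dots,z_NL$.

Consider a jump from minus to plus. Near it, let $x^-$ be the first point whose window is not minus, and $x^+$ the last point whose window is not plus. Put $n=x^+-x^-+t=o(L)$, and let $x$ be the midpoint of $x^-$ and $x^+$.

Suppose that $n\ge P$. Choose $\mathcal U$ in Lemma 3.2(c) small in terms of $\delta$. If $\eta$ is small, then $\sigma^{x,n}\in\mathcal V$. By a union bound over $x$ and $n$, w.o.p. $\sigma^{x,n}\in\mathcal U$. The profile is thus close to a single step. Now (∗), at scale $n/10$, confines $x^-$ and $x^+$ to an interval of length $n/4$. This contradicts the definition of $n$.

Hence $n\le P$. The minimizing property of $X_i$ places it within $O(P)$ of $x$. Finally, let $\eta\to0$ slowly. ∎

### 3.2 Fluctuations inside one phase

**Lemma 3.6.** *For every $c>0$ there is $C$ such that, if $|B|=n$ and $h\ge cn^{-s}$, then*
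$$\max_x\sum_y\langle\sigma_x;\sigma_y\rangle_B^h\le\chi(n):=C\log^C(n+2).$$

**Proof.** We may assume that $n$ is large. Put $h_0=cn^{-s}$. Let $\delta(x)=\langle\sigma_x\rangle_B^{h_0}-\langle\sigma_x\rangle_B^{h_0/2}$ on $B$, and $\delta=0$ elsewhere. Set
$$p=\lceil(\log n)^{2/\alpha}\rceil,\qquad b=\lceil p^{2/\alpha}\rceil,\qquad S(z)=\sum_{z<x\le z+b}\delta(x).$$
By (3.1), it is enough to prove that $\max S\le Cb^{1+s}h_0$.

Let $A=(z,z+b]\cap B$. Sample $\sigma\sim\mu_B^{h_0}$ and $\sigma'\sim\mu_B^{h_0/2}$ site by site, keeping $\sigma\ge\sigma'$. Proceed from the left end of $B$ and stop at the first left cut for $\sigma'$ (with $V=B$) that lies within $8p/m+1$ of $A$. Do the same from the right.

By Lemma 3.1, with probability at least $1-n^{-2}$ all intervals of length $p$ have $\sigma'$-average at least $m/2$. By Lemma 3.3(a), both explorations then stop before entering $A$.

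Suppose that they do, and let $A'\supset A$ be the unexplored interval. Then $|A'|\le2b$. By (3.2), the two conditional laws on $A'$ have fields $f\ge f'\ge c_1b^{-s}$. By GHS, the conditional expectation of $\sum_A(\sigma-\sigma')$ is at most

$$\sum_{y\in A'}\chi_y(f_y-f'_y),\qquad \chi_y=\sum_{u\in A'}\langle\sigma_y;\sigma_u\rangle_{A'}^{c_1b^{-s}}. \tag{3.4}$$

By (3.1), $\chi_y\le Cb^s$. Also $\sum_y\chi_y\le\epsilon_bb^{1+s}$ with $\epsilon_b\to0$, uniformly in $A'$. This is clear if $|A'|=o(b)$. Otherwise it follows from (3.1) and Lemma 3.1, since both magnetizations per site in (3.1) tend to $m$.

We have $f_y-f'_y=h_0/2+\beta\sum_{u\in B\setminus A'}J(|y-u|)(\sigma_u-\sigma'_u)$. If $d=\operatorname{dist}(u,A')$, the coefficient of $\sigma_u-\sigma_u'$ in (3.4) is at most
$$C\min\big(b^sd^{-s},\ \epsilon_bb^{1+s}d^{-1-s}\big).$$
The ends of $A'$ are within $Cp$ of those of $A$. So this coefficient is bounded by $\omega(u-z)$, for a deterministic function $\omega$ with
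$$\|\omega\|_1\le Cpb^s+C\epsilon_b^\alpha b=o(b).$$
Taking expectations,
$$S(z)\le\sum_u\omega(u-z)\delta(u)+Cb^{1+s}h_0+2bn^{-2}.$$
Sum this over $z_*-b\le z<z_*+b$, where $z_*$ maximizes $S$. We obtain
$$bS(z_*)\le2\|\omega\|_1S(z_*)+Cb^{2+s}h_0,$$
which gives the required bound. ∎

We use Lemma 3.6 in the following form. Let $A\subset B$ be intervals. Suppose that $h\ge0$ on $B$, and that $h,h'\ge c|A|^{-s}$ on $A$. Then

$$|U_B(h)-U_A(h')|\le C\chi(|A|)\Big(|B\setminus A|+\sum_{x\in A}|h_x-h'_x|\Big). \tag{3.5}$$

Indeed, by GKS the magnetization of $A$ under $\mu_B^h$ lies between the values obtained by deleting $B\setminus A$ and by fixing it to plus. The fields in these two cases differ by at most $C|B\setminus A|$ in $\ell^1$. One then interpolates linearly between fields.

**Lemma 3.7.** *Under $\nu$, w.o.p. every favourable $B$ satisfies*
$$|M_B-U_B(h^B+\lambda_B)|\le P\sqrt{|B|}. \tag{3.6}$$

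**Proof.** By Lemma 3.4 and a union bound, it suffices to consider $\mu_B^h$ with $B=(0,n]$, $n\le L$ and $cd_B^{-s}\le h\le Cd_B^{-s}$.

Let $x_0=0$. Let $x_{j+1}$ be the first $x>x_j$ with $M_{(x_j,x]}\ge0$, or $n$ if there is none. If $x_j<n$, all partial sums ending at $x_j$ are nonnegative. So the spins up to $x_j$ create a nonnegative field on $(x_j,n]$.

Consider the martingale $\langle M_B\mid\sigma_1,\dots,\sigma_{x_j}\rangle$. By (3.5), its increments are at most $C\chi(n)(x_{j+1}-x_j)$. By Lemma 3.1 applied to $(x_j,n]$, the conditional probability that $x_{j+1}-x_j>10t/m$ is at most $Cne^{-ct^\alpha}$.

Discard the increments on these events and recentre the others. The recentring changes the sum by at most $Cn^3e^{-ct^\alpha}$. Azuma's inequality gives the result. ∎

Call a configuration *regular* if it is sharp and satisfies (3.6) and its minus version. The next lemma is deterministic.

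**Lemma 3.8.** *Let $\sigma,\sigma'$ be regular, $k\in\mathbb Z$, and $q_x=\sigma_x-\sigma'_{x-k}$. Let $\Sigma\subset\mathbb Z$. Suppose that $\mathbb Z\setminus\Sigma$ is partitioned into at most five intervals, each of one of two kinds:*

* *$q$ vanishes on it;*
* *it lies in $\Lambda\cap(\Lambda+k)$, and its windows are all plus for both $\sigma$ and $\sigma'_{\cdot-k}$, or all minus for both.*

*Put $g(x)=\sum_{y\in\Sigma}(1+|x-y|)^{-1-s}$ and $\theta=\kappa|M-M'|$. Then every interval $A$ satisfies*
$$\Big|\sum_{x\in A}q_x\Big|\le P\Big(|A|^{1/2}+\sum_{x\in A}\big(g(x)+\theta\big)\Big). \tag{3.7}$$

**Proof.** First let $P\le n=|A|\le\delta_0L/2$, and suppose that the $3K_0n$-neighbourhood of $A$ lies in one interval of the second kind. Lemma 3.3 gives, for each of the two configurations, a favourable interval $B\supset A$ with $|B\setminus A|\le Ct$. By (3.3) and (3.6),
$$\lambda_B=-\kappa(M-b_L)+O(\kappa P\sqrt n).$$
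Applying (3.6) and (3.5) to both configurations gives

$$\Big|\sum_Aq\Big|\le P\Big(\sqrt n+n\theta+\sum_{x\in A}\Big|\sum_{y\notin A}J(|x-y|)q_y\Big|\Big). \tag{3.8}$$

Suppose now that (3.7) holds with an exponent $\xi\in[\frac12,1]$ in place of $\frac12$. This is trivially true for $\xi=1$. Summation by parts and the bound $J*g\le Cg$ give
$$\Big|\sum_{y\notin A}J(|x-y|)q_y\Big|\le P\big(d_A(x)^{\xi-1-s}+g(x)+\theta\big).$$
Inserting this in (3.8) gives (3.7) with exponent $\max(\frac12,\xi-s)$, for the intervals considered so far.

Any subinterval of an interval of the second kind is a union of $O(\log L)$ such intervals and at most $P$ further sites. On $\Sigma$ we have $|q|\le2g$. So the improved exponent holds for all intervals. Finitely many repetitions bring it to $\frac12$. ∎

The last lemma controls the short scales.

**Lemma 3.9.** *Let $n$ be large and $b=\lceil n^{4/s}\rceil$. There are intervals $A\subset V$, with $|A|=n$ and $|V|\le Cb$, with the following property. For the Gibbs measure $\mu_V$ with any boundary condition, and any event $E$ depending on the spins in $A$,*
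$$\mu_V\Big[E,\ M_I\ge\tfrac m2|I|-\sqrt b\ \text{ for all intervals } I\subset V\Big]\le\mu^+[E]+n^{-2}.$$
*Moreover $\operatorname{Var}_{\mu^+}(M_{[1,n]})\le Cn\log^Cn$.*

**Proof.** Let $B_0=[1,b]$. Let $\mu^+_{B_0}$ have plus boundary conditions, and let $e(b)$ be its magnetization per site. For small $c$, (3.5) gives
$$0\le b\,e(b)-U_{B_0}(cb^{-s})\le C\chi(b)b^\alpha.$$
By GKS, $2b\,e(2b)\ge2U_{B_0}(cb^{-s})$. Hence $e(b)-e(2b)\le C\chi(b)b^{-s}$. Summing over dyadic multiples of $b$ gives $e(b)-m\le C\chi(b)b^{-s}$.

Consequently some interval $A\subset B_0$ of length $n$ satisfies

$$\sum_{x\in A}\Big[\big(\mu^+_{B_0}[\sigma_x]-m\big)+\big(\mu^+_{B_0}[\sigma_x]-\langle\sigma_x\rangle_{B_0}^{cb^{-s}}\big)\Big]\le n^{-2}. \tag{3.9}$$

Let $V$ be the $3K_0b$-neighbourhood of $B_0$. Explore from both ends of $V$ until the first cuts within $4\sqrt b/m+1$ of $B_0$. On the event in the statement, they are found before entering $B_0$.

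When they are found, Lemma 3.3(b) and GKS show that the conditional magnetizations in $B_0$ are at least $\langle\sigma_x\rangle_{B_0}^{cb^{-s}}$. On $B_0$, both the conditional law and $\mu^+$ are stochastically dominated by $\mu^+_{B_0}$. By (3.9), their marginals on $A$ are within $n^{-2}$ in total variation. This proves the first claim.

The marginals of $\mu^+$ and $\mu^+_{B_0}$ on $A$ are also within $n^{-2}$. Under $\mu^+_{B_0}$ the variance of $M_A$ is at most $n\chi(b)$. This proves the second claim. ∎

## 4 Proof of Proposition 2.5

### 4.1 The exchange

Fix $k\in\mathbb Z$ and put $q_u=\sigma_u-\sigma'_{u-k}$. For $I=(x,y]\subset\Lambda\cap(\Lambda+k)$, let $S_{k,I}$ exchange $\sigma_u$ and $\sigma'_{u-k}$ for all $u\in I$. This is an involution, and it changes the sign of $q$ on $I$.

The couplings are translation invariant, and in (D) we have $\sum_{\mathbb Z}q=M-M'$. A direct computation then shows that $S_{k,I}$ multiplies the probability $\mathbb P$ of a pair by $e^{-\Delta}$, where

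$$\Delta=\sum_{u\in I}\sum_{u'\notin I}\big(\beta J(|u-u'|)-\kappa\big)q_uq_{u'}. \tag{4.1}$$

Write $J''(n)=J(n-1)-2J(n)+J(n+1)=O(n^{-3-s})$ for $n\ge2$. With $Q_i^-=\sum_{(x-i,x]}q$ and $Q_j^+=\sum_{(x,x+j]}q$, summation by parts gives

$$\sum_{u\le x<u'}J(u'-u)q_uq_{u'}=\sum_{i,j\ge1}J''(i+j)\,Q_i^-Q_j^+. \tag{4.2}$$

Let $W_x$ be $\beta$ times the part of the last sum with $i,j\le\ell$. Put
$$d_i=X_i-X_i',\qquad R=\max(k_0,|k|,|d_1|,|d_N|),\qquad c_{ij}=\gamma_i\gamma_j\big(\beta|z_i-z_j|^{-1-s}-K\big).$$
Note that $d_0=d_{N+1}=0$.

**Lemma 4.1.** *Let $\sigma,\sigma'$ be regular and $k=o(L)$. Then*
$$\sum_{\mathbb Z}q=\sum_{i=0}^{N+1}\gamma_i(k-d_i)+o(R). \tag{4.3}$$
*Suppose also that $x$ and $y$ are at distance at least $\varrho=\max(r,10R)$ from each other and from every $X_i$. Let $\mathcal I=\{i:X_i\in I\}$. Then $|W_x|,|W_y|\le P$,*
$$\sum_Iq=\sum_{i\in\mathcal I}\gamma_i(k-d_i)+o(R), \tag{4.4}$$
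*and*
$$\Delta=W_x+W_y+k_0^{-2}\sum_{i\in\mathcal I,\ j\notin\mathcal I}c_{ij}(k-d_i)(k-d_j)+o(R^2/k_0^2). \tag{4.5}$$
*The errors are uniform in the configurations and in $x,y$.*

**Proof.** Let $\Sigma_i=[X_i-3R,X_i+3R]$ and $\Sigma=\bigcup_{i=0}^{N+1}\Sigma_i$. On $\Sigma_i$, the averages of $\sigma$ jump by $\gamma_i$ at $X_i$, and those of $\sigma'_{\cdot-k}$ jump by $\gamma_i$ at $X_i'+k$. By sharpness,

$$\sum_{\Sigma_i}q=\gamma_i(k-d_i)+o(R). \tag{4.6}$$

Lemma 3.8 applies, and $\sum_{\Sigma^c}g\le CR^\alpha$. In (D) it gives
$$|M-M'|\le CR+P\big(\sqrt L+R^\alpha+L^{-s}|M-M'|\big),$$
so $|M-M'|\le CR$. In both settings, therefore, $\theta\le CRL^{-1-s}$, which is at most $Cg$ on $\Lambda$.

Write $q=q^\Sigma+q^b$, where $q^\Sigma=q\mathbf 1_\Sigma$. The sum of $q^b$ over any interval is at most $P(\sqrt L+R^\alpha)=o(R)$. This proves (4.3) and (4.4).

Within distance $\varrho/2$ of $x$ or $y$ we have $g\le CR\varrho^{-1-s}\le CR^\alpha/\varrho$. Hence the partial sums of $q^b$ of length $j$ starting at $x$ or $y$ are at most

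$$P\big(\sqrt j+R^\alpha\min(1,j/\varrho)\big). \tag{4.7}$$

Those of $q^\Sigma$ are at most $CR$, and vanish for $j\le\varrho/2$. For $j\le\ell$ the bound (4.7) is at most $P\sqrt j$, which gives $|W_x|,|W_y|\le P$.

The $J$ part of (4.1) consists of the sum (4.2) at $x$, plus the same sum at $y$, minus twice the sum over $u\le x$, $u'>y$. The last sum has the form (4.2) with $J''(i+j+y-x)$. By (4.7), the terms involving $q^b$, other than $W_x$ and $W_y$, total at most
$$P\big(\ell^{-s}+R\,\varrho^{-1/2-s}+R^{1+\alpha}\varrho^{-1-s}\big)\le P\big(\ell^{-s}+L^{-s/4}R^2/k_0^2\big).$$
Here we used $\varrho\ge L^{1-\zeta}$ and $R\ge k_0$. This is $o(R^2/k_0^2)$.

Between $\Sigma_i$ and $\Sigma_j$, $i\ne j$, the coupling is $(1+o(1))\,k_0^{-2}|z_i-z_j|^{-1-s}$. So (4.6) evaluates the remaining terms. It also evaluates the $\kappa$ part of (4.1), and (4.5) follows. ∎

Let $I_i=((z_i-\epsilon)L,(z_i+\epsilon)L]$, with $\epsilon$ fixed and small compared with the gaps between the $z_j$.

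**Lemma 4.2.** *Under $\mathbb P$, w.o.p. $|d_i|\le Pk_0$ for all $i$.*

**Proof.** Define an $N\times N$ matrix $\mathsf H$ by
$$\mathsf H_{ii}=\sum_{0\le j\le N+1,\ j\ne i}c_{ij},\qquad \mathsf H_{ij}=-c_{ij}\quad(i\ne j).$$
In (I), $\mathsf H=1/v$. In (D), $c_{10}+c_{13}=c_{20}+c_{23}=1/(2v)$, and the eigenvalues of $\mathsf H$ are
$$\frac1{2v}\qquad\text{and}\qquad\frac1{2v}+8m^2\big(K-\beta(2\rho)^{-1-s}\big).$$
So $\mathsf H$ is positive definite.

Let $d=(d_1,\dots,d_N)$. For $I=I_i$ and $k=d_i+n$, the sum in (4.5) is $n\big(\mathsf H_{ii}n+(\mathsf Hd)_i\big)$. Choose $i$ to maximize $|(\mathsf Hd)_i|$, and take for $n$ the integer nearest to $-(\mathsf Hd)_i/(2\mathsf H_{ii})$. For a regular pair with $|d|\ge k_0$ this gives $|k|\le C|d|=o(L)$ and
$$\Delta\le-c|d|^2/k_0^2+P.$$

On the other hand $\mathbb P[e^{-\Delta}]=1$ for each fixed $i$ and $k$. Hence $\mathbb P[\Delta\le-T]\le e^{-T}$. A union bound over $i$ and $k$ concludes the proof. ∎

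### 4.2 Proof of (a)

By Lemma 3.2(a), the event $M\le a\le M'$ has probability at least $1/4$. So with probability at least $1/5$ it holds for a regular pair with $|d|\le Pk_0$. Here $P$ is a fixed power of $\log L$. By (4.3), $M'-M\le Pk_0$ for such a pair.

After $S_{k,I_2}$, the first copy has magnetization $M-D(k)$, where
$$D(k)=\sum_{I_2}q=2m(k-d_2)+o(R).$$
The number $D(k)$ is even, and changes by at most $2$ when $k$ increases by one. Therefore $M-D(k)=a$ for some $|k|\le Pk_0$. For this $k$, (4.5) gives $\Delta\le P$. Each $S_{k,I_2}$ is injective, so
$$\tfrac15\le(2L+1)\,e^{P}\,\nu[M=a].$$
This proves (a).

### 4.3 Proof of (b)

Given $\sigma\sim\nu$, open each pair $\{x,y\}$ that meets $\Lambda$ and has $\sigma_x=\sigma_y$, independently, with probability $1-e^{-2\beta J(|x-y|)}$. Let $n_0$ be the number of isolated sites of $\Lambda$.

Given $\sigma$, the mean of $n_0$ is at least $cL$. Each edge changes $n_0$ by at most $2$, and the edge probabilities sum to $O(L)$. Bernstein's martingale inequality gives $n_0\ge cL/2$, except with probability $e^{-c'L}$.

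Let $\mathcal F$ consist of the edges and of the spins at non-isolated sites, and let $M_0$ be the sum of these spins. Put $\psi(j)=\log\nu[M=j\mid\mathcal F]$. By the Edwards–Sokal coupling [Gr], for odd $j$,
$$\psi(j)=\log\binom{n_0}{(n_0+j-M_0)/2}-\frac\kappa2(j-b_L)^2+\text{const}.$$
Given $\mathcal F$ and $M$, the isolated spins are uniform subject to their sum.

By (a), under $\nu[\,\cdot\mid M=a]$ we have $n_0\ge cL/2$ and $\psi(a)\ge-P$ with probability $1-o(1)$. The quadratic term has slope $o(1)$, so these inequalities force $|a-M_0|\le n_0/4$. The second differences of $\psi$ are then $O(1/L)$ within distance $n_0/4$ of $a$.

Since $\psi\le0$ and $\psi(a)\ge-P$, the slope of $\psi$ at $a$ is $O(\sqrt{P/L})$. It follows that $\psi(a+j)=\psi(a)+o(1)$ for even $|j|\le2w$.

Averaging over $\mathcal F$ gives $\nu[M=a+j]\ge(1-o(1))\nu[M=a]$. In particular (a) holds for $a+j$. Exchanging the roles of $a$ and $a+j$ gives the reverse inequality.

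The laws of $\mathcal F$ under the two conditionings are therefore within $o(1)$ in total variation. When the two values of $\mathcal F$ agree, we pass from one configuration to the other by flipping $|j|/2$ isolated spins of the appropriate sign, chosen uniformly. ∎

## 5 Proof of Proposition 2.6

We now exchange all the walls at once. The ends of $I=(x,y]$ are taken in
$$T_-=(-L+r,-L+2r],\qquad T_+=(L-2r,L-r].$$
Throughout, $0\le k\le Pk_0$. Since $Pk_0=o(r)$, Lemma 4.1 applies to regular pairs with $|d|\le Pk_0$. With $\tau=k/k_0$, it gives

$$\Delta=W_x+W_y+\frac{\tau(\tau-Z)}v+o(R^2/k_0^2). \tag{5.1}$$

We must check that the exchange nearly preserves $G$, and we must compensate $W_x+W_y$.

**Lemma 5.1.** *In (D), for a regular pair with $|d|\le Pk_0$, the exchange sends $(M,M')$ to $(M'+o(w),\,M+o(w))$.*

**Proof.** The new magnetizations are $M'+D$ and $M-D$, where
$$D=\sum_{u\notin I}q_u=\sum_{u\notin I}(\sigma_u-\sigma'_u)+\big(M'_{(x-k,x]}-M'_{(y-k,y]}\big).$$

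For the first term, apply Lemma 3.8 with no translation and $\Sigma=\Sigma_1\cup\Sigma_2$. It gives the bound $P(\sqrt r+rRL^{-1-s})$.

For the second term, apply Lemma 3.8 to $\sigma'$ and its translate by $x-y$, with $\Sigma$ the complement of $[x-r/2,x+r/2]$. It gives the bound $P(\sqrt k+kr^{-s})$.

By (2.2), both bounds are at most $P\sqrt r=o(w)$. ∎

Put $p_x=\min(1,e^{-W_x})$ and $A_\pm=\sum_{x\in T_\pm}p_x$.

**Lemma 5.2.** *Under $\mathbb P$, w.o.p. $A_\pm\ge L^{1/3}$ for all $0\le k\le Pk_0$.*

**Proof.** By the variance bound in Lemma 3.9, the mean of $|W_x|$ under $\mu^+\otimes\mu^+$ is at most
$$C\sum_{i,j\ge1}(i+j)^{-3-s}\sqrt{ij}\,\log^C(i+j)=:C_1<\infty .$$

Use Lemma 3.9 with $n=2\ell$, so that $|V|\le CL^{s/2}$. Place at least $L^{2/5}$ disjoint translates $V_j$ of $V$ in $T_+$. Let $x_j$ be the centre of the corresponding translate of $A$.

Let $F_j$ be the event that $|W_{x_j}|>4C_1$ and that both $\sigma$ and $\sigma'_{\cdot-k}$ satisfy in $V_j$ the lower bound on partial sums of Lemma 3.9. It depends only on the spins in $V_j$.

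When these spins vary, the exponent in (2.1) changes by $O(L^{-s}|V|)=o(1)$. By Lemma 3.9 and Markov's inequality, the probability of $F_j$, given all spins outside $V_j$, is at most $\frac14+o(1)$. So w.o.p. at most half of the $F_j$ occur.

Sharp configurations satisfy the lower bound on partial sums. Thus $p_{x_j}\ge e^{-4C_1}$ for at least half of the indices $j$. The argument for $T_-$ is the same. ∎

Call a pair *typical* if it is regular and satisfies the conclusions of Lemmata 4.2 and 5.2. By Proposition 2.5(a), we can fix the powers of $\log L$ so that

$$\mathbb P[\text{not typical}]=o(\mathbb P[G]). \tag{5.2}$$

Let $E=\{|M-a|\le2w,\ |M'-a|\le2w\}$ in (D), and let $E$ be the sure event in (I). By Proposition 2.5(b), $\mathbb P[E]\le C\,\mathbb P[G]$.

For a typical pair in $E$, formula (4.3) gives $d_1-d_N=o(R)$. Hence $R\le Ck_0(1+\tau+|Z|)$.

**The randomized exchange.** Given $k$ and the pair, choose $x\in T_-$ and $y\in T_+$ independently, with probabilities $p_x/A_-$ and $p_y/A_+$. Let $\widehat{\mathbb P}$ be the law of $\omega=(\sigma,\sigma',x,y)$. Let $S$ apply $S_{k,(x,y]}$ and keep $x$ and $y$. This is again an involution.

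The map $S$ changes the signs of $W_x$ and $W_y$. It therefore multiplies $p_xp_y$ by exactly $e^{W_x+W_y}$, which cancels the local terms in (5.1).

It leaves $W_u$ unchanged when $u$ is at distance at least $\ell$ from $x$ and $y$. So it changes $A_\pm$ by $O(\ell)=o(L^{1/3})$. For typical pairs in $E$ we conclude that

$$\frac{\widehat{\mathbb P}(S\omega)}{\widehat{\mathbb P}(\omega)}=\exp\Big(\frac{\tau(Z-\tau)}v+o(1+\tau^2+Z^2)\Big). \tag{5.3}$$

**Tightness.** Take $k=\lceil2^jk_0\rceil\le Pk_0$. Consider the typical pairs with $G>0$ and $2^{j+1}\le Z\le2^{j+2}$. For large $L$, uniformly in $j$, the ratio (5.3) is at least $e^{4^j/(2v)}$ on this set. By Lemma 5.1, $S$ maps the set into $E$. Its probability is thus at most
$$e^{-4^j/(2v)}\,\mathbb P[E]\le Ce^{-4^j/(2v)}\,\mathbb P[G].$$
Typical pairs have $|Z|\le P$, and $Z$ is symmetric under $\mathbb Q$. Summing over $j$ and using (5.2) proves tightness.

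**The functional equation.** Fix $\tau\ge0$ and take $k=\lfloor\tau k_0\rfloor$. Let $\mathcal T$ be the event that both $\omega$ and $S\omega$ are typical. Since $S$ is an involution that preserves $\mathcal T$,

$$\widehat{\mathbb P}\big[f(Z)\,G;\mathcal T\big]=\widehat{\mathbb P}\Big[(f(Z)\,G)\circ S\;\frac{\widehat{\mathbb P}\circ S}{\widehat{\mathbb P}};\mathcal T\Big]. \tag{5.4}$$

On $\mathcal T$, sharpness places the walls of $S\omega$ within $P$ of $X_i'+k$ and $X_i-k$. So $Z\circ S=2\tau-Z+o(1)$. Lemma 5.1 gives $G\circ S=G+o(1)\mathbf 1_E$.

It remains to remove the restriction to $\mathcal T$. For typical pairs in $E$ with $Z$ bounded, the ratio (5.3) is bounded below. Those among them whose image is not typical therefore have total probability at most $C\,\mathbb P[\text{not typical}]$. By (5.2) this is $o(\mathbb P[G])$.

Insert (5.3) in (5.4), divide by $\mathbb P[G]$, and pass to the limit. This gives (2.3). ∎

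## 6 Appendix: Clusters and macroscopic profiles

We use the random cluster representation and its coupling with the spins [Gr], together with three known facts.

* The free and wired infinite volume random cluster measures coincide, and $m_\beta$ is continuous on $(\beta_c,\infty)$. Raoufi [Ra] proves this for all summable, irreducible, translation invariant ferromagnetic couplings.
* For $\beta>\beta_c$ the infinite cluster is unique [GKN] and has density $m_\beta$.
* Given all other edges, an edge is open with probability at least $\tanh(\beta J)$. Splitting each edge into two parallel ones shows that, for $\beta'<\beta$, the measure at $\beta$ dominates the union of the measure at $\beta'$ and an independent percolation with probabilities $\tanh((\beta-\beta')J)$.

We also use $1-\tanh z\le e^{-z}$. For an interval $A$, let $\mathcal C_A$ be the largest cluster formed by the edges inside $A$, and let $\sigma(\mathcal C_A)$ be its spin.

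### 6.1 A large cluster in every interval

**Lemma 6.1.** *Let $0<\epsilon<m/10$. There is $c>0$ such that, under the free measure on an interval $A$ of large length $n$:*

*(a) the probability that $|\mathcal C_A|<(m-\epsilon)n$ is at most $e^{-cn^\alpha}$;*

*(b) the probability that $|\mathcal C_A|\ge(m-\epsilon)n$ and $|M_A-\sigma(\mathcal C_A)mn|>3\epsilon n$ is at most $e^{-cn}$.*

**Proof.** (a) Choose $\beta'<\beta$ with $m_{\beta'}>m-\epsilon/4$, and put $\eta=\epsilon/20$. Divide $A$ into blocks of length $l$. A *seed* of a block is a set of at least $(m-\epsilon/2)l$ of its sites that are mutually connected at $\beta'$.

For large $l$, a block has a seed with probability at least $1-\eta$ in infinite volume. The probability is at least $1-2\eta$ for the free measure on a large enough neighbourhood of the block. The free measure on $A$ dominates the product of the free measures on long subintervals of fixed length. So a fraction $1-4\eta$ of the blocks have a seed, except with probability $e^{-cn}$.

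Fix one seed in each such block and add the independent edges. Add empty blocks so that the number $n'$ of blocks is a power of two, and group the blocks dyadically.

We assign to each group a connected set of seeds, recursively. If an added edge joins the sets of its two halves, take their union. Otherwise keep the larger set and count the smaller as lost.

Consider a group of $j$ blocks whose smaller set has $x$ seeds. Given the lower levels, the loss occurs with probability at most $e^{-x^2/a_j}$, where
$$a_j=j^{1+s}/\lambda,\qquad\lambda=c(\beta-\beta')l^\alpha.$$
For $\xi>0$, the conditional mean of $e^{\xi\cdot\text{loss}}$ is therefore at most
$$1+\xi xe^{\xi x-x^2/a_j}\le\exp\big(\xi\sqrt{a_j}+\xi^2a_j/2\big).$$

There are $n'/j$ groups of size $j$, and different groups use different edges. Since $s<1$, the total loss has exponential moment at most
$$\exp\big(C\xi n'\lambda^{-1/2}+C\xi^2n'^{\,1+s}\lambda^{-1}\big).$$
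Take $\xi=n'^{-s}$ and $l$ large. Then at most $\eta n'$ seeds are lost, except with probability $e^{-cn^\alpha}$. This proves (a).

(b) The right derivative of the pressure at zero field is $m$. So $|M_A|>(m+\epsilon)n$ has probability at most $e^{-cn}$. The spin of $\mathcal C_A$ is independent of the edges and of the other spins. Hence $|\mathcal C_A|+|M_{A\setminus\mathcal C_A}|>(m+\epsilon)n$ has at most twice that probability. This gives (b). ∎

Suppose that $A$ lies in a larger system, with nonnegative fields whose sum over $A$ is $O(n^\alpha)$. Then (a) remains true conditionally on all other edges, by monotonicity. Part (b) remains true because the law of the spins and edges in $A$ has density at most $e^{Cn^\alpha}$ with respect to the free one.

**Proof of Lemma 3.1.** We may assume that $\eta$ is small and $n$ is large. By Lemma 6.1, except with probability $C|B|e^{-cn^\alpha}$, every interval of length $n$ has average within $\eta$ of $m$ or of $-m$. Consecutive averages differ by at most $2/n$, so the sign is the same for all of them.

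If the sign is negative, then $M_B\le-m|B|/4$. By FKG, the probability of this is at most its value for the constant field $c|B|^{-s}$. Flipping all spins bounds that value by $e^{-c'|B|^\alpha}$. ∎

### 6.2 Unlikely profiles

In this subsection sets and intervals are real. Put $\Omega=(-1,1)$ and, for $E\subset\Omega$,
$$\operatorname{Per}(E)=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{1+s}},\qquad \Phi_E(u)=\int_E\int_{E^c}\frac{u(x)u(y)}{|x-y|^{1+s}}\,dx\,dy .$$
Call $u\in\mathcal X$ *admissible* if $|u|=m$ a.e. in $\Omega$ and $\operatorname{Per}(\{u=m\}\cap\Omega)<\infty$.

We consider the Gibbs measure on $n\Omega\cap\mathbb Z$ with any boundary condition, and the profile $\sigma^{0,n}$.

**Lemma 6.2.** *If $u$ is not admissible, then for every $T$ it has a neighbourhood whose probability is at most $e^{-Tn^\alpha}$ for large $n$.*

**Proof.** The boundary condition changes probabilities by a factor at most $e^{Cn^\alpha}$, so we may take it free. Divide $\Omega$ into $p$ equal pieces, with $p$ a large power of two. Let $u_i$ be the averages of $u$ on the pieces. We take a neighbourhood in which the averages of the profile are close to the $u_i$. The events in Lemma 6.1(b) are negligible.

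Suppose first that $|u|\ne m$ on a subset of $\Omega$ of positive measure. Then, for some $\eta>0$ and all large $p$, at least $\eta p$ pieces have $\big||u_i|-m\big|>\eta$. With $\epsilon$ small, none of these pieces has a large cluster. By Lemma 6.1(a), this has probability at most $\exp(-c\eta p(n/p)^\alpha)$. It suffices to take $p$ large.

Otherwise the perimeter is infinite. By Fatou's lemma,
$$\Gamma_p=p^{-\alpha}\sum_{u_i>m/2,\ u_j<-m/2}|i-j|^{-1-s}\longrightarrow\infty .$$
Each piece without a large cluster costs a factor $\exp(-c(n/p)^\alpha)$, and accounts for at most $Cp^{-\alpha}$ of $\Gamma_p$.

If two pieces $i,j$ in the sum both have a large cluster, these clusters have opposite spins, and no open edge joins them. Given the edges inside the pieces, each such pair costs a factor $\exp(-c(n/p)^\alpha|i-j|^{-1-s})$. The total probability is therefore at most $2^pe^{-c\Gamma_pn^\alpha}$. ∎

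**Flips.** Let $E\subset\Omega$ be a finite union of intervals. Flipping the spins in $nE$ changes $\beta H$ by $2\beta n^\alpha(\Phi_E(\sigma^{0,n})+o(1))$. The function $\Phi_E$ is continuous on $\mathcal X$, because its kernel is integrable. So if $\Phi_E(u)<0$, then $u$ has a neighbourhood of probability at most $e^{-cn^\alpha}$.

The same conclusion holds for any $E$ of finite perimeter. To see this, let $E_p$ be the union of the pieces in which $E$ has density above $1/2$. Let $\epsilon_p\to0$ be the contribution to $\operatorname{Per}(E)$ of the distances below $4/p$. Then $|E\triangle E_p|\le C\epsilon_pp^{-s}$, and $E_p$ has at most $C\epsilon_pp^\alpha+2$ endpoints. Treating the distances above and below $1/p$ separately gives $\operatorname{Per}(E\triangle E_p)\to0$. Finally, $|\Phi_E-\Phi_{E_p}|\le\operatorname{Per}(E\triangle E_p)$.

On the admissible profiles with given values outside $\Omega$, define the energy, up to a constant, by requiring that flipping $u$ on $E$ changes it by $2\beta\Phi_E(u)$. We have shown that every profile other than an admissible minimizer has a neighbourhood of probability at most $e^{-cn^\alpha}$.

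The factor in (2.1) is easily included. For $n=L$ and $b_L/L\to b$, it adds the continuous term $\frac K2(\int_\Omega u-b)^2$ to the energy. For $n\le\delta L$, it changes conditional probabilities by a factor at most $\exp(C\delta^sn^\alpha)$.

### 6.3 Proof of Lemma 3.2

**Opposite boundary values.** Let $u$ be admissible and equal to $m'\operatorname{sign}(\cdot)$ outside $\Omega$, where $m'\in\{m,1\}$. Let $\tilde u$ equal $u$ in $\Omega$ and $m\operatorname{sign}(\cdot)$ outside. Relative to the centred step, the energy of $u$ is
$$\beta m\int_0^\infty\frac{\|\tilde u(\cdot+y)-\tilde u\|_1-2my}{y^{1+s}}\,dy+\beta(m'-m)\int_\Omega\big(m\operatorname{sign}x-u(x)\big)\,\phi_-(x)\,dx,$$
where $\phi_\pm(x)=s^{-1}\big[(1-x)^{-s}\pm(1+x)^{-s}\big]$.

The first term is nonnegative, and vanishes exactly when $\tilde u$ is monotone. The second is nonnegative, and for $m'=1$ it vanishes only at the centred step.

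For $m'=m$, the set of minimizers is therefore $\mathcal S$. Take $\mathcal U$ open, and cover the compact set $\mathcal D\setminus\mathcal U$ by finitely many unlikely neighbourhoods. Let $\mathcal V$ be their union with $\mathcal U$. This proves (c).

For $m'=1$, the only minimizer is $u_*$. The same covering argument proves (b) in setting (I).

**Plus boundary values.** Suppose that $b_L/L\to b$. If $E=\{u=-m\}\cap\Omega$, the energy is
$$2\beta\Big(m^2\operatorname{Per}(E)+m(1-m)\int_E\phi_+\Big)+\frac K2\big(2m-2m|E|-b\big)^2 .$$

For given $|E|$, intervals minimize the perimeter, by the Riesz rearrangement inequality [LL]. The centred interval is the only minimizer of $\int_E\phi_+$. So a minimizer has $E=(-\rho',\rho')$. As a function of $\rho'$, the first term of the energy is bounded on $[0,1]$ and smooth on $(0,1)$.

Fix $0<\epsilon<m-|\bar m|$. If $K$ is large, then for every $b$ with $|b-2\bar m|\le\epsilon$ each minimizer satisfies $|2m(1-2\rho')-b|\le\epsilon/2$. The energy is strictly convex on this range of $\rho'$, so the minimizer is unique. By the covering argument, the profile concentrates on it with errors $e^{-cL^\alpha}$.

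In particular, $\nu[M\le a]$ tends to $1$ for $b_L=(2\bar m-\epsilon)L$, and to $0$ for $b_L=(2\bar m+\epsilon)L$. By continuity we can choose $b_L$ between these values with $\nu[M\le a]=1/2$.

Along any subsequence on which $b_L/L$ converges, the minimizer must then have $2m(1-2\rho')=2\bar m$, that is, $\rho'=\rho$. This proves (a), and (b) in setting (D). ∎

## References

[BC] R. Bissacot, H. Corsini: A cluster expansion and the decay of correlations of the 1D long-range Ising model at low temperatures. arXiv:2602.12447 (2026).

[Be] N. Berger: Transience, recurrence and critical behavior for long-range percolation. *Comm. Math. Phys.* **226**, 531–558 (2002).

[BLP] J. Bricmont, J. L. Lebowitz, C.-E. Pfister: On the equivalence of boundary conditions. *J. Stat. Phys.* **21**, 573–582 (1979).

[CFMP] M. Cassandro, P. A. Ferrari, I. Merola, E. Presutti: Geometry of contours and Peierls estimates in $d=1$ Ising models with long range interactions. *J. Math. Phys.* **46**, 053305 (2005).

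[CH] M. S. S. Challa, J. H. Hetherington: Gaussian ensemble as an interpolating ensemble. *Phys. Rev. Lett.* **60**, 77–80 (1988).

[CMP] M. Cassandro, I. Merola, P. Picco: Phase separation for the long range one-dimensional Ising model. *J. Stat. Phys.* **167**, 351–382 (2017).

[CMPR] M. Cassandro, I. Merola, P. Picco, U. Rozikov: One-dimensional Ising models with long range interactions: cluster expansion, phase-separating point. *Comm. Math. Phys.* **327**, 951–991 (2014).

[DKS] R. Dobrushin, R. Kotecký, S. Shlosman: *Wulff Construction: A Global Shape from Local Interaction.* AMS (1992).

[Dy] F. J. Dyson: Existence of a phase-transition in a one-dimensional Ising ferromagnet. *Comm. Math. Phys.* **12**, 91–107 (1969).

[El] R. S. Ellis: *Entropy, Large Deviations, and Statistical Mechanics.* Springer (1985).

[FS] J. Fröhlich, T. Spencer: The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. *Comm. Math. Phys.* **84**, 87–101 (1982).

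[GI] L. Greenberg, D. Ioffe: On an invariance principle for phase separation lines. *Ann. Inst. H. Poincaré Probab. Statist.* **41**, 871–885 (2005).

[GKN] A. Gandolfi, M. S. Keane, C. M. Newman: Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. *Probab. Theory Related Fields* **92**, 511–527 (1992).

[Gr] G. Grimmett: *The Random-Cluster Model.* Springer (2006).

[IS] D. Ioffe, R. H. Schonmann: Dobrushin–Kotecký–Shlosman theorem up to the critical temperature. *Comm. Math. Phys.* **199**, 117–167 (1998).

[Le] J. L. Lebowitz: GHS and other inequalities. *Comm. Math. Phys.* **35**, 87–92 (1974).

[LL] E. H. Lieb, M. Loss: *Analysis*, 2nd ed. AMS (2001).

[MO] F. Martinelli, E. Olivieri: Approach to equilibrium of Glauber dynamics in the one phase region. I. *Comm. Math. Phys.* **161**, 447–486 (1994).

[NS] C. M. Newman, L. S. Schulman: One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. *Comm. Math. Phys.* **104**, 547–571 (1986).

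[Pi] A. Pisztora: Surface order large deviations for Ising, Potts and percolation models. *Probab. Theory Related Fields* **104**, 427–466 (1996).

[Ra] A. Raoufi: Translation-invariant Gibbs states of the Ising model: general setting. *Ann. Probab.* **48**, 760–777 (2020).

[Sh] S. Sheffield: *Random Surfaces.* Astérisque **304** (2005).
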